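\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{geometry}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\ch{\operatorname{ch}}
\def\Point{\operatorname{Point}}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Realization Problem for Point Schemes]
{Universality and the Realization Problem for Point Schemes of Skew Polynomial Algebras}
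\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The point scheme of a skew polynomial algebra is a union of coordinate subspaces, and the realization problem asks which unions occur.
In this paper, we prove a universality theorem: every finite system of multiplicative equations and inequations is encoded by such a union.
As an application, we determine the complexity of the realization problem over every field $k$.
It is solvable in polynomial time if $k=\FF_4$ or if $k$ has at most two roots of unity. It is NP-hard for all other fields, and NP-complete if $k$ is algebraically closed.
We also describe exactly how the answer varies among infinite fields, show that roots of unity of order $2^{cn^2}$ may be needed in $n$ variables, and prove that the number of point schemes over an infinite field is $n^{(1/2+o(1))n^2}$.
\end{abstract}

\maketitle

\section{Introduction}

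Let $k$ be a field, and let $q=(q_{ij})$ be an $n\times n$ matrix over $k$ with $q_{ii}=q_{ij}q_{ji}=1$.
The skew polynomial algebra
\[ S_q=k\<x_1,\dots,x_n\>/(x_ix_j-q_{ij}x_jx_i) \]
is the simplest coordinate ring of a noncommutative $\PP^{n-1}$.
Since the work of Artin, Tate and Van den Bergh \cite{ATV}, the first geometric invariant attached to such an algebra has been its point scheme $E_q$.
It was computed by Vit\'oria and by Belmans, De Laet and Le Bruyn:

\begin{theorem}[{\cite{Vi}, \cite[Theorem 1]{BDL}}]\label{thm.pt}
$E_q=\cV(x_ix_jx_l\mid q_{ij}q_{jl}q_{li}\neq 1)\subset \PP^{n-1}$.
\end{theorem}

Thus $E_q$ carries the same information as the $3$-uniform hypergraph
\[ H_q:=\{\{i,j,l\}\mid q_{ij}q_{jl}q_{li}\neq 1\}. \]
A hypergraph of this form is called a \emph{point hypergraph} over $k$, and the \emph{realization problem} asks which hypergraphs are point hypergraphs.

The problem goes back to \cite{BDL}, where it was studied over $\CC$ for $n\leq 6$.
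It was observed there that a point hypergraph is \emph{adequate}, that is, no four vertices span exactly one edge, and it was suggested that adequacy might be sufficient.
For matrices with entries $\pm1$, the hypergraphs $H_q$ are the two-graphs of \cite{Se}, and the point schemes with $n\leq 6$ are listed in \cite[Section 6]{MU}.
The work closest to ours is the recent paper \cite{HU} of Higashitani and Ueyama, who introduced the language of point hypergraphs and related the problem to triangulations of surfaces.
Triangulated surfaces already show that adequacy is not sufficient (Example \ref{ex.oct}).

It is then natural to ask whether some better list of conditions characterizes point hypergraphs in a way that can be checked efficiently.
In this paper, we answer this question for every field, in the usual sense of complexity theory.

Section 2 fixes notation and translates the problem into one about characters.
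A \emph{marked group} is a finitely generated abelian group $A$ together with a finite subset $\Sigma=-\Sigma$.
Each hypergraph $H$ has a marked group $(G(H),\Sigma(H))$, and $H$ is a point hypergraph if and only if some character $G(H)\to k^\times$ is nontrivial on every element of $\Sigma(H)$.

In Section 3, we show that there is essentially no restriction on the marked groups which arise. This is an analogue of Mn\"ev's universality theorem \cite{Mn}.

\begin{theorem}[Theorem \ref{thm.univ}]
For every marked group $(A,\Sigma)$, there exist a hypergraph $H$ and an isomorphism $G(H)\cong A\oplus\ZZ^2$ under which $\Sigma(H)\cap A=\Sigma$.
Over an infinite field $k$, $H$ is a point hypergraph if and only if some character $A\to k^\times$ is nontrivial on every element of $\Sigma$.
\end{theorem}

In Section 4, we use this to study the role of the base field. We write $\mu(k)$ for the group of roots of unity in $k$.

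\begin{theorem}[Theorems \ref{thm.fields}, \ref{thm.char} and \ref{thm.order}]
\leavevmode
\begin{enumerate}
\item Two infinite fields $k,k'$ have the same point hypergraphs if and only if $\mu(k)\cong\mu(k')$.
\item The set of characteristics in which a hypergraph is realizable is either empty, or consists of $0$ and all but finitely many primes. Every such set occurs.
\item Every point hypergraph over $\CC$ with $n$ vertices is realizable over a cyclotomic field $\QQ(\zeta_N)$ with $N\leq 3^{n^2/4}$. For some $c>0$ and all large $n$, there are examples which require $N\geq 2^{cn^2}$.
\end{enumerate}
\end{theorem}

Section 5 treats matrices of cube roots of unity, which form an exceptional case. Our main result is proved in Section 6:

\begin{theorem}[Theorem \ref{thm.dich}]\label{thm.imain}
Let $k$ be a field.
\begin{enumerate}
\item If $k=\FF_4$ or $|\mu(k)|\leq 2$, then the realization problem over $k$ is solvable in polynomial time.
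\item For every other field $k$, it is NP-hard. It is NP-complete if, in addition, $k$ is algebraically closed or $\mu(k)$ is finite.
\end{enumerate}
\end{theorem}

For example, the problem is easy over $\QQ$, $\RR$ and $\FF_4$, and hard over $\CC$, $\QQ(\sqrt{-1})$, $\FF_5$ and $\FF_4(t)$.
In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions whose presence has short, efficiently verifiable certificates characterizes the point schemes over $\CC$.
We in fact prove the dichotomy for every subgroup $\G\subset k^\times$ in which the $q_{ij}$ are required to lie.

Finally, in Section 7, we count the point schemes.

\begin{theorem}[Theorem \ref{thm.count}]
Over an infinite field, the number of subschemes of $\PP^{n-1}$ of the form $E_q$ is
$\exp\left(\frac12n^2\log n+O(n^2\log\log n)\right)$.
\end{theorem}

\section{Preliminaries}

\subsection{Terminology and Notation}

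From here on, $k$ is an arbitrary field, $\G$ is a subgroup of $k^\times$, and $\mu(\G)$ is the torsion subgroup of $\G$.
Recall that every finite subgroup of $\G$ is cyclic.

A \emph{triple} is a set with three elements. A \emph{hypergraph} on a nonempty finite set $V$ is a set $H$ of triples in $V$.
For $U\subset V$, we denote by $H[U]$ the hypergraph $\{\tau\in H\mid \tau\subset U\}$ on $U$.

A \emph{$\G$-matrix} on $V$ is a family $q=(q_{ij})_{i,j\in V}$ in $\G$ such that $q_{ii}=q_{ij}q_{ji}=1$.
We put
\[ q_{ijl}:=q_{ij}q_{jl}q_{li},\qquad H_q:=\{\{i,j,l\}\mid q_{ijl}\neq 1\}. \]
If $H=H_q$, then we say that $q$ \emph{realizes} $H$.
We denote by $\cP(\G)$ the class of hypergraphs realized by $\G$-matrices, so that $\cP(k^\times)$ is the class of point hypergraphs over $k$.

Two $\G$-matrices $q,q'$ are \emph{switching equivalent} if $q'_{ij}=\lambda_i^{-1}\lambda_jq_{ij}$ for some $\lambda_i\in\G$.
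In this case $q'_{ijl}=q_{ijl}$, and hence $H_{q'}=H_q$.
For $\G=\{\pm1\}$, this is Seidel switching \cite{Se}, which was applied to skew polynomial algebras under the name of mutation in \cite[Section 6]{MU}.
Once a vertex $o\in V$ is chosen, each switching class contains exactly one matrix with $q_{oi}=1$ for all $i$. We call it \emph{normalized}.

\begin{remark}
We give $E_q$ the reduced structure. Theorem \ref{thm.pt} then holds over every field, by the following computation.
A point module over an extension field is a sequence of points of $\PP^{n-1}$ in which consecutive terms $p,p'$ satisfy $p_jp'_l=q_{jl}p_lp'_j$ for all $j,l$.
If $p_i\neq 0$, then the equations involving $i$ force $p'=(q_{ij}p_j)_j$ up to a scalar, and the other equations become $(1-q_{ijl})p_jp_l=0$.
So $p'$ exists if and only if the support of $p$ contains no member of $H_q$. It is then unique and has the same support as $p$, so the sequence can be continued.
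\end{remark}

\subsection{Marked Groups}

The material in this subsection is elementary, and we claim no novelty for it.

\begin{definition}
A \emph{marked group} is a pair $(A,\Sigma)$, where $A$ is a finitely generated abelian group and $\Sigma=-\Sigma$ is a finite subset of $A$. We define
\[ X_\G(A,\Sigma):=\{\chi\in\Hom(A,\G)\mid \chi(s)\neq1 \text{ for all } s\in\Sigma\}. \]
\end{definition}

Let $Z(V)$ be the group of integral $1$-cycles of the complete graph on $V$, and let $\partial(i,j,l)\in Z(V)$ be the cycle $i\to j\to l\to i$.
For an unordered triple $\tau$, the cycle $\partial\tau$ is defined up to sign.
Fix $o\in V$ and put $e_{ij}:=\partial(o,i,j)=-e_{ji}$.
Choosing one $e_{ij}$ for each pair $\{i,j\}\subset V\setminus\{o\}$, we get a basis of $Z(V)$, and
\begin{equation}\label{eq.bd}
\partial(i,j,l)=e_{ij}+e_{jl}+e_{li}\qquad (i,j,l\neq o).
\end{equation}

\begin{definition}
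The \emph{marked group of a hypergraph} $H$ on $V$ is given by
\[ G(H):=Z(V)/\<\partial\tau\mid \tau\notin H\>,\qquad \Sigma(H):=\{\pm\overline{\partial\tau}\mid \tau\in H\}. \]
We denote by $T(H)$ the torsion subgroup of $G(H)$.
\end{definition}

\begin{lemma}\label{lem.char}
Switching classes of $\G$-matrices realizing $H$ correspond bijectively to elements of $X_\G(G(H),\Sigma(H))$.
\end{lemma}

\begin{proof}
Normalized $\G$-matrices $q$ correspond to homomorphisms $\chi_q:Z(V)\to\G$ by $\chi_q(e_{ij})=q_{ij}$.
By \eqref{eq.bd}, we have $\chi_q(\partial(i,j,l))=q_{ijl}$ for all distinct $i,j,l\in V$.
So $H_q=H$ if and only if $\chi_q(\partial\tau)=1$ holds exactly for $\tau\notin H$.
\end{proof}

\begin{example}\label{ex.oct}
Suppose that the triples outside $H$ are all but one of the faces of a triangulated closed connected orientable surface with vertex set $V$.
The remaining face gives $0\in\Sigma(H)$, so $H$ is not a point hypergraph over any field. See \cite{HU} for the connection with surface triangulations.
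For the octahedron, any four vertices span at most two faces, so $H$ is adequate.
This hypergraph is therefore an exception to the assertion in \cite[Section 3]{BDL} that all adequate collections in $\PP^5$ are realizable.
\end{example}

\begin{lemma}\label{lem.ext}
Let $(A\oplus\ZZ^r,\Sigma)$ be a marked group. If $\G$ is infinite, then the restriction map
$X_\G(A\oplus\ZZ^r,\Sigma)\to X_\G(A,\Sigma\cap A)$ is surjective.
\end{lemma}

\begin{proof}
Let $\psi\in X_\G(A,\Sigma\cap A)$. The Laurent polynomial
\[ \prod_{(a,v)\in\Sigma,\ v\neq0}(\psi(a)t_1^{v_1}\cdots t_r^{v_r}-1) \]
is nonzero. Since $\G$ is infinite, it is nonzero at some point of $\G^r$, and this point defines the required extension of $\psi$.
\end{proof}

The next estimate is well known (cf.\ \cite{Ka}).

\begin{lemma}\label{lem.had}
Let $B\subset Z(V)$ be generated by linearly independent cycles $\partial\tau_1,\dots,\partial\tau_r$, and put $\widetilde B:=Z(V)\cap\QQ B$. Then $|\widetilde B/B|\leq 3^{r/2}$.
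In particular, $|T(H)|\leq 3^{m/2}$ for every hypergraph $H$ on $V$, where $m=\binom{|V|-1}{2}$.
\end{lemma}

\begin{proof}
The order of $\widetilde B/B$ is the greatest common divisor of the $r\times r$ minors of the matrix with rows $\partial\tau_i$.
By \eqref{eq.bd}, each row has Euclidean norm at most $\sqrt3$, so Hadamard's inequality gives the first claim.
If $\partial\tau_1,\dots,\partial\tau_r$ is a maximal independent family with $\tau_i\notin H$, then $T(H)$ is a quotient of $\widetilde B/B$, and $r\leq m$.
\end{proof}

\section{The Universality Theorem}

We first realize certain presentations exactly. We then reduce an arbitrary marked group to such a presentation by adding two free generators.

\subsection{Ternary Presentations}

\begin{definition}
A \emph{ternary presentation} $(Y,\cR)$ consists of a finite set $Y$ and a set $\cR$ of ordered triples $(a,b,c)$ of distinct elements of $Y$. We regard $(a,b,c)$ as the relation $a+b=c$, and put
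\[ A(Y,\cR):=\ZZ^Y/\<a+b-c\mid (a,b,c)\in\cR\>,\qquad \Sigma(Y,\cR):=\{\pm\overline a\mid a\in Y\}. \]
\end{definition}

\begin{proposition}\label{prop.tern}
From a ternary presentation $(Y,\cR)$, one can construct in polynomial time a hypergraph $H$ with $1+2|Y|+3|\cR|$ vertices such that
\[ (G(H),\Sigma(H))\cong (A(Y,\cR),\Sigma(Y,\cR)). \]
\end{proposition}

\begin{proof}
Let $V$ consist of a vertex $o$, two vertices $h_a,g_a$ for each $a\in Y$, and three vertices $u_\rho,v_\rho,w_\rho$ for each $\rho\in\cR$.
We draw arrows labeled by elements of $Y$. For each $a\in Y$, we draw $h_a\xrightarrow{a}g_a$. For each $\rho=(a,b,c)\in\cR$, we draw
\[
u_\rho\xrightarrow{a}v_\rho,\quad v_\rho\xrightarrow{b}w_\rho,\quad u_\rho\xrightarrow{c}w_\rho,\quad
h_a\xrightarrow{a}v_\rho,\quad h_b\xrightarrow{b}w_\rho,\quad h_c\xrightarrow{c}w_\rho.
\]
Since the entries of each relation are distinct, the neighbors of any $h_a$ are pairwise nonadjacent.
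Hence the only triples spanning three arrows are the $\{u_\rho,v_\rho,w_\rho\}$.
Let $H$ be the set of triples which span either exactly one arrow, or exactly two arrows with different labels.

We compute $G(H)$ from the generators $e_{ij}$. There are three kinds of triples outside $H$.
\begin{enumerate}
\item \emph{Triples spanning no arrow.} Those containing $o$ give $e_{ij}=0$ for all nonadjacent $i,j\neq o$, and the others give nothing new by \eqref{eq.bd}. This leaves one generator $e_{ij}$ for each arrow $i\to j$.
\item \emph{Triples spanning exactly two arrows, with equal labels.} Either both arrows leave some $h_a$, or the triple is one of $\{h_a,u_\rho,v_\rho\}$, $\{h_b,v_\rho,w_\rho\}$, $\{h_c,u_\rho,w_\rho\}$ and the arrows have the same target. In each case the relation identifies the two generators. Together, these relations identify every arrow labeled $a$ with $h_a\to g_a$. This leaves one generator for each $a\in Y$.
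\item \emph{The triples $\{u_\rho,v_\rho,w_\rho\}$.} They give the relations $a+b=c$.
\end{enumerate}
Therefore $G(H)\cong A(Y,\cR)$.

A triple spanning a single arrow labeled $a$ has class $\pm\overline a$, and $\{o,h_a,g_a\}$ is such a triple.
Now consider a triple spanning exactly two arrows with different labels. Their common vertex is $v_\rho$ or $w_\rho$ for some $\rho=(a,b,c)$.
In the first case, the arrows are $h_a\to v_\rho\to w_\rho$, and the class is $\pm(\overline a+\overline b)=\pm\overline c$.
In the second case, both arrows enter $w_\rho$ and are labeled $b$ and $c$, so the class is $\pm(\overline c-\overline b)=\pm\overline a$.
Thus $\Sigma(H)$ corresponds to $\Sigma(Y,\cR)$.
\end{proof}

\subsection{Arbitrary Marked Groups}

By a \emph{presentation} of a marked group $(A,\Sigma)$, we mean generators $a_1,\dots,a_g$ of $A$ with $\Sigma=\{\pm a_1,\dots,\pm a_f\}$ for a specified $f\leq g$, together with finitely many defining relations of the form
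\begin{equation}\label{eq.rel}
\e_1a_{i_1}+\cdots+\e_la_{i_l}=0\qquad (l\geq 1,\ \e_j=\pm1).
\end{equation}
Its \emph{size} is $g$ plus the sum of the lengths $l$. Every marked group has a presentation.

\begin{theorem}[Universality theorem]\label{thm.univ}
For every marked group $(A,\Sigma)$, there exist a hypergraph $H$ and an isomorphism $G(H)\cong A\oplus\ZZ^2$ under which $\Sigma(H)\cap A=\Sigma$.
It can be constructed in time polynomial in the size of a presentation of $(A,\Sigma)$.
For every infinite $\G$, we have
\[ H\in\cP(\G)\iff X_\G(A,\Sigma)\neq\emptyset. \]
\end{theorem}

\begin{proof}
We build a ternary presentation $(Y,\cR)$. Start with symbols
\[ z,\ p,\ b_1,\dots,b_g,\ y_1,\dots,y_f \]
and the relations $y_i+z=b_i$ for $1\leq i\leq f$.
For each relation \eqref{eq.rel}, add new symbols $p_1,\dots,p_{2l-1}$, write $p_0=p_{2l}=p$, and impose
\[ p_{2j-1}=p_{2j-2}+\e_jb_{i_j},\qquad p_{2j}=p_{2j-1}-\e_jz\qquad (1\leq j\leq l). \]
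After moving a negative term to the other side, each of these has the form $a+b=c$ with three distinct symbols.

Eliminating the $y_i$ and all the symbols $p_1,\dots,p_{2l-1}$, we are left with the generators $z,p,b_1,\dots,b_g$ and with one relation $\sum_j\e_j(b_{i_j}-z)=0$ for each relation \eqref{eq.rel}.
So $b_i\mapsto a_i+z$ gives an isomorphism $A(Y,\cR)\cong A\oplus\ZZ z\oplus\ZZ p$.
It sends $y_i$ to $a_i$. The images of $z$ and $b_i$ have $z$-coefficient $1$, and the images of $p$ and $p_j$ have $p$-coefficient $1$.
Hence $\Sigma(Y,\cR)\cap A=\Sigma$.

Now apply Proposition \ref{prop.tern}. The last assertion follows from Lemmas \ref{lem.char} and \ref{lem.ext}.
\end{proof}

\begin{example}
Take $A=(\ZZ/2)^2$ and $\Sigma=A\setminus\{0\}$. The resulting hypergraph satisfies $0\notin\Sigma(H)$, so it has no obstruction of the kind seen in Example \ref{ex.oct}.
It is nevertheless not a point hypergraph over any field $k$, because $A$ does not embed in $k^\times$.
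\end{example}

\section{Dependence on the Base Field}

\subsection{Roots of Unity}

We begin with a criterion for realizability.

\begin{proposition}\label{prop.crit}
If $\G$ is infinite, then the following are equivalent:
\begin{enumerate}
\item $H\in\cP(\G)$.
\item $X_{\mu(\G)}(T(H),\Sigma(H)\cap T(H))\neq\emptyset$.
\item There is a subgroup $T'\subset T(H)$ disjoint from $\Sigma(H)$ such that $T(H)/T'$ is cyclic and its order is the order of an element of $\G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $G(H)\cong T(H)\oplus\ZZ^r$, (1) $\Leftrightarrow$ (2) follows from Lemmas \ref{lem.char} and \ref{lem.ext}.
The subgroups in (3) are exactly the kernels of the characters in (2).
\end{proof}

\begin{theorem}\label{thm.fields}
Let $\G\subset k^\times$ and $\G'\subset k'^\times$ be infinite subgroups, where $k,k'$ are fields.
Then $\cP(\G)\subset\cP(\G')$ if and only if $\mu(\G)$ embeds in $\mu(\G')$, and $\cP(\G)=\cP(\G')$ if and only if $\mu(\G)\cong\mu(\G')$.
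\end{theorem}

\begin{proof}
Both torsion groups are isomorphic to subgroups of $\QQ/\ZZ$, and such a subgroup is determined by the prime powers which occur as orders of its elements.
If every prime power occurring for $\G$ occurs for $\G'$, then $\cP(\G)\subset\cP(\G')$ by Proposition \ref{prop.crit}.
Conversely, suppose that $\ell^e>1$ occurs for $\G$ but not for $\G'$, where $\ell$ is a prime.
A character of $\ZZ/\ell^e$ is nontrivial on $\ell^{e-1}$ if and only if it is injective.
So Theorem \ref{thm.univ}, applied to $(\ZZ/\ell^e,\{\pm\ell^{e-1}\})$, gives a member of $\cP(\G)\setminus\cP(\G')$. Both claims follow.
\end{proof}

We denote by $\ch(H)$ the set of characteristics of the fields over which $H$ is a point hypergraph.

\begin{theorem}\label{thm.char}
A set of characteristics is of the form $\ch(H)$ if and only if it is empty, or it contains $0$ and all but finitely many primes.
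\end{theorem}

\begin{proof}
Realizability is preserved by field extensions, so it is enough to consider algebraically closed fields.
If $\ch(H)\neq\emptyset$, take $T'$ as in Proposition \ref{prop.crit} (3). By the same proposition, $\ch(H)$ contains $0$ and every prime not dividing $|T(H)/T'|$.

The empty set occurs by Example \ref{ex.oct}.
Let $P$ be a finite set of primes and $N$ their product. Apply Theorem \ref{thm.univ} to $(\ZZ/N,\{\pm N/\ell\mid \ell\in P\})$.
The resulting hypergraph is realizable over an algebraically closed field if and only if the field contains a primitive $N$-th root of unity, that is, if and only if its characteristic is not in $P$.
\end{proof}

\subsection{The Orders of the Parameters}

Let $\nu(n)$ be the least integer such that every point hypergraph over $\CC$ with $n$ vertices is a point hypergraph over $\QQ(\zeta_N)$ for some $N\leq\nu(n)$.
For the lower bound below, we take a telescope of degree two maps and identify its vertices along a coloring. This idea is taken from Newman's construction of small complexes with large torsion \cite{Ne}.

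\begin{lemma}\label{lem.color}
Let $L$ be a graph with at most $t^2$ vertices and maximum degree at most $10$.
If $n\geq 101(t+1)$, then $L$ has a proper coloring $\phi$ with $n$ colors such that distinct edges receive distinct pairs of colors.
\end{lemma}

\begin{proof}
We color the vertices one at a time. When coloring $v$, we exclude
\begin{itemize}
\item the colors of the vertices within distance $2$ of $v$,
\item the colors already used $t$ times, and
\item the colors $c$ such that some edge already has the pair $\{c,\phi(u)\}$, where $u$ is a colored neighbor of $v$.
\end{itemize}
These are at most $100+t+100t<n$ colors, so a color is available.
By the first rule, the coloring is proper and the edges completed at this step get distinct pairs. By the third rule, these pairs are new.
\end{proof}

\begin{theorem}\label{thm.order}
There is a constant $c>0$ such that $2^{cn^2}\leq\nu(n)\leq 3^{n^2/4}$ for all large $n$. The upper bound holds for all $n$.
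\end{theorem}

\begin{proof}
By Proposition \ref{prop.crit}, a point hypergraph $H$ over $\CC$ is realizable over $\QQ(\zeta_N)$ for $N=|T(H)|$. So the upper bound follows from Lemma \ref{lem.had}.

For the lower bound, we use the following step. Given a $3$-cycle $C=(u_0,u_1,u_2)$ in a graph, add six vertices $v_0,\dots,v_5$ and all the edges of the triangles
\begin{equation}\label{eq.tri}
\{v_i,u_i,u_{i+1}\},\quad \{v_i,v_{i+1},u_{i+1}\}\quad (0\leq i\leq 5),\qquad \{v_i,v_{i+1},v_{i+2}\}\quad (i=0,2,4).
\end{equation}
Here the indices of $u$ are read modulo $3$ and those of $v$ modulo $6$. Put $C':=(v_0,v_2,v_4)$.

Suppose that nonzero scalars $q(x,y)=q(y,x)^{-1}$ are assigned to the edges, and write $q(C)$ for their product along a cycle $C$.
If the product along every triangle in \eqref{eq.tri} is $1$, then
\[ q(v_i,v_{i+1})=q(v_i,u_i)\,q(u_i,u_{i+1})\,q(v_{i+1},u_{i+1})^{-1}, \]
and hence
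\begin{equation}\label{eq.sq}
q(C')=\prod_{i=0}^5q(v_i,v_{i+1})=q(C)^2.
\end{equation}
Moreover, any scalars on $C$ extend to such an assignment. Indeed, put $q(v_i,u_i)=1$ and $q(v_i,u_{i+1})=q(v_i,v_{i+1})=q(u_i,u_{i+1})$, and define the scalars on $C'$ by the last three triangles.

Let $t=\lfloor n/101\rfloor-1$ and $s=\lfloor (t^2-3)/6\rfloor$. Starting from a single $3$-cycle $C_0$, perform the step $s$ times with $C_{j+1}=C_j'$.
The resulting graph $L$ has $3+6s\leq t^2$ vertices and maximum degree at most $10$.
Assign complex scalars as above so that $q(C_0)$ has order $2^s$. Then $q(C_{s-1})=-1$ and $q(C_s)=1$.

Take $\phi$ as in Lemma \ref{lem.color}. There is a $\CC^\times$-matrix on the set of $n$ colors whose entry at $(\phi(x),\phi(y))$ is $q(x,y)$ for every edge $xy$ of $L$. Let $H$ be its hypergraph.
Then $\phi(C_{s-1})\in H$, while $\phi(C_s)$ and the images of all the triangles \eqref{eq.tri} lie outside $H$.
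Pull back any realization of $H$ to scalars $q'$ on $L$. By \eqref{eq.sq}, we have $q'(C_0)^{2^{s-1}}\neq1$ and $q'(C_0)^{2^s}=1$.
Thus every field over which $H$ is realizable contains a root of unity of order $2^s$, and $\nu(n)\geq 2^{s-1}$.
\end{proof}

\section{Cube Roots of Unity}

In this section, we assume that $\G=\{1,\omega,\omega^2\}$ has order $3$, and we show that $\cP(\G)$ can be recognized in polynomial time.
The method is modular decomposition, which goes back to Gallai \cite{Ga}.

Fix $o\in V$ and put $W=V\setminus\{o\}$.
A normalized $\G$-matrix has the form $q_{ij}=\omega^{d(i,j)}$ with $d(i,j)=-d(j,i)\in\{0,\pm1\}$ and $d(o,i)=0$.
We identify it with the oriented graph $D$ on $W$ in which $i\to j$ if and only if $d(i,j)=1$, and write $H_D$ for $H_q$. Thus
\[ \{i,j,l\}\in H_D\iff d(i,j)+d(j,l)+d(l,i)\not\equiv0 \pmod 3. \]
The triples containing $o$ record the underlying graph of $D$.
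A triple spanning exactly two edges lies in $H_D$ if and only if it is a directed path, and a triple spanning three edges lies in $H_D$ if and only if it is not a directed cycle.
We write $D[X]$ for the subgraph induced on $X\subset W$, and $D^{\mathrm{op}}$ for $D$ with all arrows reversed. Clearly $H_{D^{\mathrm{op}}}=H_D$.

\subsection{Prime Oriented Graphs}

A subset $M\subset W$ is a \emph{module} of $D$ if $d(v,-)$ is constant on $M$ for every $v\in W\setminus M$. It is \emph{nontrivial} if $2\leq|M|<|W|$.
We say that $D$ is \emph{prime} if $|W|\geq3$ and $D$ has no nontrivial module.
A prime graph is connected. Primeness can be tested in polynomial time, since the smallest module containing a given pair is obtained by repeatedly adding a vertex which violates the definition.

\begin{lemma}[{\cite{ER}}]\label{lem.ER}
If $D$ and $D[X]$ are prime and $|W\setminus X|\geq2$, then $D[X\cup\{x,y\}]$ is prime for some distinct $x,y\in W\setminus X$.
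\end{lemma}

\begin{lemma}\label{lem.seed}
A prime oriented graph $D$ has a prime induced subgraph which is a directed $3$-cycle, a directed path on three vertices, or an orientation of a path on four vertices.
\end{lemma}

\begin{proof}
All the listed graphs are prime. If the first two do not occur, then $D$ is transitive, so it is a poset.
A finite poset without an induced subposet $a<b>c<d$ is series-parallel \cite{VTL}. If it has at least two elements, it is therefore a disjoint union of two nonempty modules, and is not prime.
So $D$ contains this subposet, whose underlying graph is a path on four vertices.
\end{proof}

The next lemma is essentially due to Boussa\"{\i}ri, Ille, Lopez and Thomass\'e \cite{BILT}. We include a proof.

\begin{lemma}\label{lem.rigid}
If $D$ is prime and $H_{D'}=H_D$, then $D'=D$ or $D'=D^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
The underlying graphs of $D$ and $D'$ agree. Call an edge \emph{red} if its two orientations agree, and \emph{blue} otherwise. We first observe the following.
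\begin{itemize}
\item[($*$)] If $ab$ and $va$ are edges of different colors, and $vb$ is not an edge of the same color as $ab$, then $d(v,a)=d(v,b)$.
\end{itemize}
Indeed, if $vb$ were not an edge, then $\{v,a,b\}$ would be a directed path in exactly one of $D,D'$. So $vb$ is an edge of the same color as $va$.
If $d(v,a)\neq d(v,b)$, then $\{v,a,b\}$ would be a directed cycle in exactly one of $D,D'$. This proves ($*$).
It follows that, for every $X\subset W$, each connected component of the red graph or of the blue graph on $X$ is a module of $D[X]$.

The edges of the subgraph given by Lemma \ref{lem.seed} all have one color. Replacing $D'$ by $D'^{\mathrm{op}}$ if necessary, we may assume that they are red.
Let $X$ be a maximal subset such that $D[X]$ is prime and all its edges are red. Suppose that $X\neq W$.
By Lemma \ref{lem.ER}, there are $x,y\notin X$, possibly equal, such that $D[U]$ is prime for $U=X\cup\{x,y\}$.
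By maximality, $U$ spans a blue edge. The blue component containing it is a module of $D[U]$, so the blue graph on $U$ is connected.

For $z\in\{x,y\}$, let $B_z$ be the set of blue neighbors of $z$ in $X$.
Then $B_z\cup\{z\}$ is a module of $D[X\cup\{z\}]$, so $B_z$ is a module of $D[X]$. Hence $|B_z|\leq1$ or $B_z=X$.
Note also that the red graph on $X$ is connected. So if $z$ has no red neighbor in $X$, then $X$ is a red component of $X\cup\{z\}$, and $d(z,-)$ is constant on $X$.

Since $B_x\cup B_y=X$ and $|X|\geq3$, we may assume that $B_x=X$. Then $d(x,-)$ is constant on $X$.
As $X$ is not a module of $D[U]$, the function $d(y,-)$ is not constant on $X$. Thus $y\neq x$, and $y$ has a red neighbor in $X$.
The red graph on $X\cup\{y\}$ is therefore connected. This set is not a module of $D[U]$, so $xy$ is a red edge.
Since $y$ has a blue neighbor in $U$, we get $B_y=\{u\}$ for some $u\in X$.

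Let $w\in X\setminus\{u\}$. Applying ($*$) with $(a,b,v)=(x,w,y)$, we get $d(y,w)=d(y,x)$.
Since $\{u,y\}$ is a module of $D[X\cup\{y\}]$, it follows that $d(u,w)=d(y,x)$.
So $X\setminus\{u\}$ is a nontrivial module of $D[X]$, a contradiction. Hence $X=W$.
\end{proof}

\subsection{Reductions}

\begin{definition}
A subset $M\subset W$ is a \emph{module} of a hypergraph $H$ on $V$ if
\begin{enumerate}
\item[(M1)] for $v\in W\setminus M$ and distinct $m,m'\in M$, we have $\{v,m,m'\}\in H\Leftrightarrow\{o,m,m'\}\in H$, and
\item[(M2)] for distinct $v,w\in V\setminus M$, whether $\{v,w,m\}$ lies in $H$ does not depend on $m\in M$.
\end{enumerate}
It is \emph{nontrivial} if $2\leq|M|<|W|$.
\end{definition}

It is immediate that every module of $D$ is a module of $H_D$.

\begin{lemma}\label{lem.mod}
Let $H$ be a hypergraph on $V$.
\begin{enumerate}
\item Let $M$ be a module of $H$ and $m_0\in M$. Then $H\in\cP(\G)$ if and only if both $H[M\cup\{o\}]$ and $H[(V\setminus M)\cup\{m_0\}]$ lie in $\cP(\G)$.
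\item One can find a nontrivial module of $H$, or decide that there is none, in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear. Conversely, let $d_1,d_2$ be normalized realizations of the two hypergraphs.
Define $d$ to be $d_1$ on $M$ and $d_2$ on $V\setminus M$, and put $d(v,m)=d_2(v,m_0)$ for $v\notin M$ and $m\in M$.
Then $d$ gives the correct answer on the triples in $M\cup\{o\}$ by construction, and on the triples with at most one vertex in $M$ by (M2).
Every other triple is $\{v,m,m'\}$ as in (M1). The sum of $d$ around it is $d_1(m,m')$, so the answer is correct by (M1).

(2) It suffices to compute the smallest module containing each pair. Let $M$ be a subset which is not a module, and let $M'\supset M$ be any module.
If (M1) fails for $M$ at $v$, or (M2) fails for $M$ at $\{v,o\}$, then $v\in M'$.
Suppose that neither happens, and that (M2) fails at $\{v,w\}\subset W$. Then one of these vertices, say $v$, lies in $M'$.
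If $w\notin M'$, then (M1) for $M'$ gives $\{w,v,m\}\in H\Leftrightarrow\{o,v,m\}\in H$ for all $m\in M$. The right side does not depend on $m$, a contradiction. So $v,w\in M'$.
In each case we have found a vertex outside $M$ which lies in every module containing $M$. We add it and repeat.
\end{proof}

\begin{proposition}\label{prop.three}
If $|\G|=3$, then membership in $\cP(\G)$ can be decided in polynomial time.
\end{proposition}

\begin{proof}
The reduction in Lemma \ref{lem.mod} (1), applied to a nontrivial module, splits $|W|-1$ into two positive summands. So it produces at most $|W|$ instances without nontrivial modules, and we may assume that $H$ has none and that $|W|\geq3$.
Then every realization of $H$ is prime.

Search for a set $X\subset W$ of size $3$ or $4$ and a prime oriented graph $D_X$ on $X$ realizing $H[X\cup\{o\}]$. If there is none, then $H\notin\cP(\G)$ by Lemma \ref{lem.seed}.

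While $X\neq W$, we do the following. For every $U$ with $X\subset U\subset W$ and $1\leq|U\setminus X|\leq2$, compute one extension of $D_X$ to a realization of $H[U\cup\{o\}]$, if one exists.
This takes polynomial time. Indeed, the underlying graph is known, and we can try both orientations of the edge inside $U\setminus X$, if there is one.
The remaining unknowns are the orientations of the edges between $X$ and $U\setminus X$. A triple spans at most two such edges, so we obtain an instance of $2$-SAT.
If one of the computed extensions is prime, we replace $D_X$ by it. Otherwise we reject $H$.

If the process reaches $X=W$, then it has found a realization.
Conversely, suppose that $D$ realizes $H$. At each step with $X\neq W$, Lemma \ref{lem.rigid} allows us to assume that $D[X]=D_X$.
By Lemma \ref{lem.ER}, $D[U]$ is prime for one of the sets $U$ considered.
By Lemma \ref{lem.rigid} again, $D[U]$ is the only extension of $D_X$ which realizes $H[U\cup\{o\}]$, because $D_X\neq D_X^{\mathrm{op}}$.
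So a prime extension is found, and $H$ is not rejected.
\end{proof}

\section{The Dichotomy Theorem}

For a fixed group $\G$, we denote by $\Point(\G)$ the problem of deciding whether a given hypergraph lies in $\cP(\G)$.
We use two standard facts. First, $\ell$-colorability of graphs is NP-complete for every fixed $\ell\geq3$ \cite{GJ}.
Second, the Smith normal form of an integer matrix, together with the transforming matrices, can be computed in polynomial time \cite{KB}.
By the latter, we can compute in polynomial time a decomposition
\begin{equation}\label{eq.snf}
G(H)\cong\ZZ/d_1\oplus\cdots\oplus\ZZ/d_s\oplus\ZZ^r
\end{equation}
and the coordinates of all the elements of $\Sigma(H)$.

Theorem \ref{thm.imain} is the case $\G=k^\times$ of the following result.

\begin{theorem}[Dichotomy theorem]\label{thm.dich}
Let $k$ be a field and $\G$ a subgroup of $k^\times$.
\begin{enumerate}
\item If $|\G|=3$ or $|\mu(\G)|\leq2$, then $\Point(\G)$ is solvable in polynomial time.
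\item In all other cases, $\Point(\G)$ is NP-hard.
\item $\Point(\G)$ is in NP if $\mu(\G)$ is finite, or if $\G=k^\times$ and $k$ is algebraically closed.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The case $|\G|=3$ is Proposition \ref{prop.three}.
A normalized realization has $q_{ij}\neq1$ exactly when $\{o,i,j\}\in H$. So if $|\G|\leq2$, then there is at most one candidate to check.

Now let $\G$ be infinite with $|\mu(\G)|\leq 2$, and apply Proposition \ref{prop.crit}.
If $|\mu(\G)|=1$, then $H\in\cP(\G)$ if and only if $\Sigma(H)\cap T(H)=\emptyset$.
If $|\mu(\G)|=2$, then $H\in\cP(\G)$ if and only if some linear form $T(H)/2T(H)\to\FF_2$ takes the value $1$ on every element of $\Sigma(H)\cap T(H)$.
Given \eqref{eq.snf}, the first condition can be read off, and the second is a system of linear equations over $\FF_2$.

(2) Let $L$ be a simple graph with vertex set $V(L)$ and edge set $E(L)$.

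Suppose first that $\G$ is finite, so that $|\G|\geq4$. Let $Y=V(L)\sqcup E(L)$, and let $\cR$ contain one relation $v+e=w$ for each edge $e=\{v,w\}$.
A character $\chi$ of $A(Y,\cR)$ is an arbitrary map $V(L)\to\G$, extended by $\chi(e)=\chi(v)^{-1}\chi(w)$.
It lies in $X_\G(A(Y,\cR),\Sigma(Y,\cR))$ if and only if it is a proper coloring of $L$ by the elements of $\G\setminus\{1\}$.
By Proposition \ref{prop.tern} and Lemma \ref{lem.char}, $(|\G|-1)$-colorability reduces to $\Point(\G)$ in polynomial time.

Suppose next that $\G$ is infinite. Since $|\mu(\G)|\geq3$, $\G$ has an element of finite order $\ell\geq3$. Put
\[ A=(\ZZ/\ell)^{V(L)},\qquad \Sigma=\{\pm(v-w)\mid \{v,w\}\in E(L)\}. \]
As $\ell$ is fixed, this marked group has a presentation of size $O(|V(L)|+|E(L)|)$.
The elements of $X_\G(A,\Sigma)$ are the proper colorings of $L$ by the $\ell$-th roots of unity in $\G$, of which there are exactly $\ell$.
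By Theorem \ref{thm.univ}, $\ell$-colorability reduces to $\Point(\G)$ in polynomial time.

(3) If $\G$ is finite, then a realizing matrix is a certificate.
If $\G$ is infinite, then by Proposition \ref{prop.crit} we may take as a certificate a homomorphism $T(H)\to\QQ/\ZZ$, given by fractions $c_i/d_i$ with $0\leq c_i<d_i$ relative to \eqref{eq.snf}.
We check that it is nonzero on every element of $\Sigma(H)\cap T(H)$, and we compute the order $N$ of its image.
It remains to check that $\G$ has an element of order $N$.
If $\mu(\G)$ is finite, this means that $N$ divides $|\mu(\G)|$. If $\G=k^\times$ and $k$ is algebraically closed, it means that $N\neq0$ in $k$.
\end{proof}

\begin{remark}
For an infinite field with $\mu(k)$ of order $2$, such as $\QQ$ or $\RR$, the proof gives a closed criterion: $H$ is a point hypergraph if and only if no sum of an odd number of elements of $\Sigma(H)\cap T(H)$ lies in $2T(H)$.
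\end{remark}

\section{The Number of Point Schemes}

Let $N_\G(n)$ be the number of hypergraphs on $\{1,\dots,n\}$ which lie in $\cP(\G)$.
Distinct hypergraphs define distinct subschemes, so $N_{k^\times}(n)$ is the number of point schemes $E_q\subset\PP^{n-1}$.
We write $\beta_v$ for the number of partitions of a set with $v$ elements.

\begin{theorem}\label{thm.count}
If $\G$ is infinite and $n\geq3$, then
\[ \prod_{v=1}^{n-1}\beta_v\ \leq\ N_\G(n)\ \leq\ \left(\frac{en}{\sqrt3}\right)^{\binom{n-1}{2}}. \]
In particular, $\log N_\G(n)=\frac12n^2\log n+O(n^2\log\log n)$.
\end{theorem}

\begin{proof}
Put $m=\binom{n-1}{2}$, so that there are $mn/3$ triples.
Given $H=H_q$, choose a maximal linearly independent family $\partial\tau_1,\dots,\partial\tau_r$ with $\tau_i\notin H$, and define $B\subset\widetilde B$ as in Lemma \ref{lem.had}.
Then $\chi_q$ induces a character of $\widetilde B/B$, and $\tau\notin H$ if and only if $\partial\tau\in\widetilde B$ and $\chi_q(\partial\tau)=1$.
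So $H$ is determined by the set $\{\tau_1,\dots,\tau_r\}$ and one of at most $3^{m/2}$ characters. Therefore
\[ N_\G(n)\leq 3^{m/2}\sum_{r=0}^m\binom{mn/3}{r}\leq 3^{m/2}\left(\frac{en}{3}\right)^m. \]

For the lower bound, choose a partition $\pi_v$ of $\{1,\dots,v-1\}$ for each $v=2,\dots,n$. We construct $q$ by induction on $v$.
For a block $I$ of $\pi_v$ with least element $i$, put $q_{vu}=\lambda_Iq_{iu}$ for all $u\in I$, where $\lambda_I\in\G$. Then $q_{viu}=1$ for $u\in I\setminus\{i\}$.
If $u,u'$ lie in different blocks $I,I'$, then $q_{vuu'}$ is $\lambda_I\lambda_{I'}^{-1}$ times a product of entries which are already defined.
Since $\G$ is infinite, we can choose the $\lambda_I$ so that all these $q_{vuu'}$ differ from $1$.
The blocks of $\pi_v$ are then the connected components of the graph on $\{1,\dots,v-1\}$ whose edges are the pairs $\{u,u'\}$ with $\{v,u,u'\}\notin H_q$.
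So $H_q$ determines all the $\pi_v$, which proves the lower bound.

Finally, $\beta_v\geq s^{v-s}$ for $1\leq s\leq v$, as one sees by placing $1,\dots,s$ in different blocks.
Taking $s=\lceil v/\log v\rceil$ for $v\geq 3$ gives $\log\beta_v\geq v\log v-v\log\log v-O(v)$, and we sum over $v$.
\end{proof}

\begin{remark}
Divide the vertices into three nearly equal parts. Any four vertices span at most two triples which meet all three parts.
So the complement of any set of such triples is adequate, and there are at least $2^{\lfloor n/3\rfloor^3}$ adequate hypergraphs.
By Theorem \ref{thm.count}, only a fraction $2^{-\Omega(n^3)}$ of the adequate hypergraphs are point hypergraphs.
\end{remark}

\end{document}
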